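\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ord}{\operatorname{Ord}}
\newcommand{\Wh}{\operatorname{Wh}}
\newcommand{\HFKm}{\mathit{HFK}^-}
\newcommand{\sm}{\smallsetminus}

\begin{document}
\title{Ribbon cobordisms, exotic surfaces, and 3-handles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A knot cobordism is ribbon if it has no local maxima, and strongly homotopy-ribbon if its exterior can be built without 3-handles. Whether the two conditions agree is an open problem for concordances. We show that they differ in every positive genus: the $(p,1)$-cable of a knot with fusion number one has a genus one strongly homotopy-ribbon cobordism to the unknot, but no ribbon cobordism to the unknot of genus less than $p/2$. We also show that being ribbon is not a topological property. For each $n$, we construct a genus one cobordism with only two critical points and an exotic copy of it that needs at least $n$ local minima and $n$ local maxima. The proofs use the knot Floer torsion order of cables and Conway--Powell's classification of surfaces with infinite cyclic group.
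\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \emph{cobordism} from a knot $K_0$ to a knot $K_1$ is a smooth, connected, oriented surface $S\subset S^3\times I$ with boundary $-K_0\times\{0\}\cup K_1\times\{1\}$, and a \emph{concordance} is a cobordism of genus zero. We call $S$ \emph{ribbon} if, after a smooth isotopy rel boundary, the height function on $S$ is Morse and has no local maxima. Ribbon concordances were introduced by Gordon \cite{Gordon}.

This condition leaves a trace on the exterior of $S$. We call $S$ \emph{strongly homotopy-ribbon} if its exterior is obtained from a collar on the exterior of $K_0$ by attaching 1-handles and 2-handles. Only local maxima give rise to 3-handles, so
\[
S \text{ is ribbon}\ \Longrightarrow\ S\text{ is strongly homotopy-ribbon}.
\]
For concordances, Miller and Zemke \cite{MZ} point out that the converse is unknown. Agol and Ren \cite{AR} record the corresponding open problem for the induced relations on knots. In this article we settle both versions of the problem for cobordisms of every positive genus. The original genus zero case remains open.

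Write $g_r(K_0,K_1)$ and $g_{sh}(K_0,K_1)$ for the least genus of a ribbon cobordism and of a strongly homotopy-ribbon cobordism from $K_0$ to $K_1$, respectively. Then
\[
g_{sh}(K_0,K_1)\le g_r(K_0,K_1).
\]
Our first result is that the right side is not bounded by any function of the left side. Let $U$ be the unknot, and let $K_{p,1}$ be the $(p,1)$-cable of $K$, where $p\ge 2$ is the winding number. A knot has \emph{fusion number one} if it is nontrivial and bounds a disk in $B^4$ whose only critical points are two minima and one saddle. The stevedore knot is an example.

\begin{theorem}\label{thm:genus}
If $K$ has fusion number one, then $g_{sh}(K_{p,1},U)=1$ and $g_r(K_{p,1},U)\ge p/2$.
\end{theorem}

Adding small tubes, we see that for $1\le g<p/2$ these two knots are joined by a strongly homotopy-ribbon cobordism of genus $g$ and by no ribbon one.

A stronger hypothesis on $S$ is that it be topologically isotopic to a ribbon cobordism. Then no invariant of the topological type can obstruct $S$ from being ribbon. Our second result shows that $S$ may still be arbitrarily far from ribbon, even if it is also strongly homotopy-ribbon.

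\begin{theorem}\label{thm:exotic}
For all $g\ge1$ and $n\ge 1$, there are knots $J$ and $J'$ and genus $g$ cobordisms $C$ and $C'$ from $J$ to $J'$ with the following properties.
\begin{enumerate}
\item The only critical points of $C$ are $2g$ saddles.
\item $C'$ is strongly homotopy-ribbon, and is topologically ambiently isotopic to $C$ rel boundary.
\item If a diffeomorphism of $S^3\times I$ takes $C'$ to a cobordism whose height function is Morse, then that cobordism has at least $n$ local minima and at least $n$ local maxima.
\end{enumerate}
\end{theorem}

In particular, the minimal number of critical points varies by an arbitrarily large amount within a topological isotopy class. We take $J$ to be a cable of the Whitehead double of a ribbon knot. The cobordism $C'$ is obtained from $C$ by first making a detour from $J$ to the unknot and back. A theorem of Conway and Powell \cite{CP} shows that the detour does not change the topological type.

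The lower bounds come from the knot Floer torsion order $\Ord(K)$ of Juh\'asz, Miller, and Zemke \cite{JMZ} (see Definition~\ref{def:ord}). It is at least $p$ for a $(p,1)$-cable of a nontrivial knot \cite{HKP,HLP}. The inequality in \cite[Theorem 1.2]{JMZ} involves only the ends and the genus of a cobordism, so it cannot tell $C$ from $C'$. However, its proof gives the following refinement, which depends on the surface.

\begin{proposition}\label{prop:sphere}
Let $S$ be a genus $g$ cobordism from $K_0$ to $K_1$ whose height function is Morse with $M$ local maxima. Suppose that a smoothly embedded 3-sphere separates the two boundary components of $S^3\times I$ and meets $S$ transversely in a knot $K$. Then
\[
\Ord(K_0)\le\max\{M,\Ord(K)\}+2g.
\]
\end{proposition}

If $K$ has fusion number one, then $K_{p,1}$ is turned into an unlink by $p$ band moves \cite[Theorem 1.1]{HKP}, and so $g_r(K_{p,1},U)\le p$. Thus Theorem~\ref{thm:genus} gives the correct order of growth, and leaves a factor of two undetermined.

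\begin{question}
If $K$ has fusion number one, what is $g_r(K_{p,1},U)$?
\end{question}

Proposition~\ref{prop:sphere} says nothing when $K_0$ is the unknot, so it does not answer the following question.

\begin{question}
Is there a surface in $B^4$ that is topologically, but not smoothly, isotopic rel boundary to a surface without local maxima?
\end{question}

We close with a comparison to earlier work. Hom, Kang, and Park \cite{HKP} showed that cabling can make the number of bands of a ribbon disk grow while the number of handles of its exterior stays fixed. The disks they construct are ribbon. Guth \cite{Guth} used cabling and torsion in knot Floer homology to find exotic disks with large stabilization distance. His disks, like the exotic disks of Hayden \cite{Hayden}, are also ribbon. Livingston \cite{Livingston} bounded the numbers of minima and maxima of a cobordism using cyclic and metacyclic covers. These bounds do not see the smooth structure. For 4-manifolds with boundary, it is known that the need for 1- and 3-handles can depend on the smooth structure \cite[Example 7.5]{AY}, \cite{HP}. For noncompact surfaces, Gompf \cite{Gompf} constructed exotic planes in $\mathbb{R}^4$ that need infinitely many local maxima. To our knowledge, Theorem~\ref{thm:exotic} gives the first exotic pairs of compact surfaces in which one surface is ribbon and the other is not.

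\subsection*{Organization}
Everything is smooth unless we say otherwise. Section~\ref{sec:handles} gives the upper bound on $g_{sh}$. Section~\ref{sec:top} constructs the cobordisms needed for Theorem~\ref{thm:exotic} and determines their topological type. Section~\ref{sec:maxima} contains the proofs of Proposition~\ref{prop:sphere} and of the two theorems.

\section{The strongly homotopy-ribbon genus of cables}\label{sec:handles}

The goal of this section is the following bound.

\begin{proposition}\label{prop:upper}
If $K$ has fusion number one, then $g_{sh}(K_{p,1},U)\le1$.
\end{proposition}

We first fix notation. We also use cobordisms between links, which may be disconnected. If $S$ is a cobordism from $L_0$ to $L_1$, we write $X_S$, $X_{L_0}$, and $X_{L_1}$ for the exteriors, and we set $\partial_+X_S=(S\times S^1)\cup X_{L_1}$. Handle decompositions of $X_S$ are always relative to $X_{L_0}$. We write $S\cup T$ for $S$ followed by $T$, and $\overline S$ for $S$ turned upside down. A band $b$ on a link determines a cobordism with a single saddle, which we also call $b$. All bands respect orientations.

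The minima, saddles, and maxima of $S$ contribute 1-, 2-, and 3-handles to $X_S$, respectively \cite[Section 6.2]{GS}. The 2-handle of a band identifies the meridians at the two feet of the band, compared along its core. Handle decompositions of $X_S$ and $X_T$ stack to give one of $X_{S\cup T}$. If $S$ is a concordance, then $S\times S^1$ is a collar, so a decomposition of $X_S$ dualizes to one of $X_{\overline S}$, with $k$-handles becoming $(4-k)$-handles.

Let $V=S^1\times D^2$, let $\mu$ and $\lambda$ be the meridian and longitude of $\partial V$, and let $Q\subset V$ be a link. Given a concordance $A$ from $U$ to $K$, identify a tubular neighborhood of $A$ with $V\times I$ using the Seifert framings. Then $Q\times I$ is a concordance $Q(A)$ between the satellites $Q(U)$ and $Q(K)$. Part (1) of the next lemma is the observation behind \cite[Proposition 2.1]{HKP}.

\begin{lemma}\label{lem:satellite}
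Let $A$ and $Q$ be as above.
\begin{enumerate}
\item A handle decomposition of $X_A$ induces one of $X_{Q(A)}$ with the same number of handles of each index.
\item The group $\pi_1(X_{Q(A)})$ is the pushout of $\pi_1(X_{Q(U)})\leftarrow\langle\mu\rangle\rightarrow\pi_1(X_A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The exterior $X_{Q(A)}$ is the union of $X_A$ and $(V\sm\nu(Q))\times I$ along $\partial V\times I$. Gluing this product to $X_U\times I$ gives $X_{Q(U)}\times I$, and the handles of $X_A$ are attached away from it. This proves (1). The curve $\lambda$ is null-homotopic in $X_U\subset X_A$, and $\pi_1(V\sm Q)/\langle\!\langle\lambda\rangle\!\rangle=\pi_1(X_{Q(U)})$. So (2) follows from van Kampen's theorem.
\end{proof}

A \emph{stabilization} of a cobordism $S$ is an oriented surface obtained by surgering $S$ along a 3-dimensional 1-handle $a\times D^2$ that meets $S$ in $\partial a\times D^2$. It raises the genus by one. We call a knot cobordism $S$ a \emph{$\Z$-cobordism} if $\pi_1(X_S)\cong\Z$; in this case a meridian generates the group. The point of the next lemma is that one tube removes a 3-handle, however many local maxima $S$ has.

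\begin{lemma}\label{lem:tube}
Let $S$ be a knot cobordism. Suppose that $X_S$ has a decomposition into 1-handles, 2-handles, and a single 3-handle. Then some stabilization of $S$ is strongly homotopy-ribbon. If $S$ is a $\Z$-cobordism, then every stabilization of $S$ is strongly homotopy-ribbon.
\end{lemma}

\begin{proof}
Let $S'$ be a stabilization along $a\times D^2$. We regard $a$ as a properly embedded arc in $X_S$ with endpoints on $S\times S^1$. Every such arc arises from a stabilization. The exterior of the union of $S$ and $a\times D^2$ is $X_S\sm\nu(a)$. To obtain $X_{S'}$ we put back a thickened copy $a\times[-1,1]\times D^2$ of the inside of the tube, which is glued along $\partial(a\times[-1,1])\times D^2$. Hence
\begin{equation}\label{eq:tube}
X_{S'}\cong(X_S\sm\nu(a))\cup(\text{2-handle}),
\end{equation}
where the 2-handle is attached away from the incoming knot exterior.

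Reorder the handles of $X_S$ so that the 3-handle comes last, and let $\alpha$ be its cocore. This is an arc with endpoints on $\partial_+X_S$, and $X_S\sm\nu(\alpha)$ is built from 1-handles and 2-handles. Since $\partial_+X_S$ is connected, we can isotope $\alpha$ so that its endpoints lie on $S\times S^1$. Taking $a=\alpha$ in \eqref{eq:tube} proves the first claim.

If $S$ is a $\Z$-cobordism, then $\pi_1(\partial_+X_S)\to\pi_1(X_S)$ is onto. So every arc $a$ is homotopic to $\alpha$ through arcs with endpoints on $\partial_+X_S$. By general position, homotopic arcs in a 4-manifold are isotopic. Thus $X_S\sm\nu(a)\cong X_S\sm\nu(\alpha)$ relative to the incoming knot exterior, and \eqref{eq:tube} gives the second claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
There is a concordance from $U$ to $K$ with one minimum and one saddle, so its exterior has one 1-handle and one 2-handle. The $(p,1)$-cable of $U$ is $U$. By Lemma~\ref{lem:satellite}, there is a concordance $W$ from $U$ to $K_{p,1}$ whose exterior also has one 1-handle and one 2-handle. Then $X_{\overline W}$ has one 2-handle and one 3-handle. By Lemma~\ref{lem:tube}, some stabilization of $\overline W$ is strongly homotopy-ribbon.
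\end{proof}

\section{The topological type of cobordisms}\label{sec:top}

Set $\Lambda=\Z[t^{\pm1}]$. Homology with $\Lambda$ coefficients is the homology of the infinite cyclic cover determined by linking number. We use the following case of Conway and Powell's classification.

\begin{theorem}[{\cite[Theorem 1.3]{CP}}]\label{thm:CP}
Let $F_0,F_1\subset B^4$ be connected oriented surfaces of the same genus with the same oriented boundary, a knot with Alexander polynomial one. Suppose that both exteriors have fundamental group $\Z$, and that their $\Lambda$-valued intersection forms are isometric. Then $F_0$ and $F_1$ are topologically ambiently isotopic rel boundary.
\end{theorem}

\begin{lemma}\label{lem:circle}
Let $Y$ be a strongly homotopy-ribbon $\Z$-concordance from $U$ to $J$. Then $X_U\to X_Y$ is a homotopy equivalence, and $X_J\to X_Y$ is an isomorphism on $\Lambda$-homology. In particular, $J$ has Alexander polynomial one.
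\end{lemma}

\begin{proof}
The exterior $X_Y$ is homotopy equivalent to a finite 2-complex with fundamental group $\Z$ and Euler characteristic zero. So $H_2(X_Y;\Lambda)$ is a rank zero submodule of a free module, and it vanishes. Hence $X_Y$ is a homotopy circle, which gives the first claim. By duality, $H_k(X_Y,X_J;\Lambda)\cong H^{4-k}(X_Y,X_U;\Lambda)=0$ for all $k$. It follows that $H_1(X_J;\Lambda)=0$.
\end{proof}

We now show that a detour through the unknot is topologically invisible.

\begin{proposition}\label{prop:detour}
Let $W$ and $Y$ be strongly homotopy-ribbon $\Z$-concordances from $U$ to $J$. Let $S$ be a $\Z$-cobordism from $J$ to a knot $J'$ with Alexander polynomial one. Then $S'=\overline W\cup Y\cup S$ is topologically ambiently isotopic to $S$ rel boundary.
\end{proposition}

\begin{proof}
Set $E=\overline W\cup Y$. By Lemma~\ref{lem:circle}, the exterior $X_E$ is a homotopy circle and $H_*(X_E,X_J;\Lambda)=0$. Since $X_{S'}=X_E\cup_{X_J}X_S$, van Kampen's theorem shows that $S'$ is a $\Z$-cobordism. By excision, $X_S\to X_{S'}$ is an isomorphism on $\Lambda$-homology. It is a codimension zero inclusion, so it is an isometry of the $\Lambda$-valued intersection forms.

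We may assume that a 3-ball $B\subset S^3$ meets $J$ and $J'$ in the same unknotted arc $\tau$. Choose an arc on $S$ from $\tau\times\{0\}$ to $\tau\times\{1\}$. As $S^3\times I$ is simply connected, this arc is isotopic rel endpoints to a vertical arc. The direction of $S$ normal to the arc traces out a path in $S^2$, and this path is unique up to homotopy rel endpoints. So after a smooth isotopy rel boundary we have $S\cap(B\times I)=\tau\times I$, and likewise for $S'$.

The closure of the complement of $B\times I$ is a 4-ball. It meets $S$ and $S'$ in surfaces of the same genus with the same boundary $-J\# J'$, and this knot has Alexander polynomial one. The exteriors of these surfaces are diffeomorphic to $X_S$ and $X_{S'}$. Apply Theorem~\ref{thm:CP}, and extend the resulting isotopy by the identity on $B\times I$.
\end{proof}

To apply this, we need a $\Z$-cobordism with few critical points that starts at a knot of large torsion order. Fix a knot $R$ of fusion number one, and let $K=\Wh(R)$ be its untwisted positive Whitehead double. This is a nontrivial knot.

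\begin{proposition}\label{prop:construction}
Let $J=K_{p,1}$. There are a knot $J'$, a cobordism $C$ from $J$ to $J'$, and strongly homotopy-ribbon $\Z$-concordances $W$ and $Y_0$ from $U$ to $J$ and $Y_1$ from $U$ to $J'$, such that:
\begin{enumerate}
\item $X_W$ has a decomposition with one 1-handle and one 2-handle;
\item $C$ is a genus one $\Z$-cobordism whose only critical points are two saddles;
\item $Y_0\cup C$ is a stabilization of $Y_1$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{The concordance $W$.} Take a concordance from $U$ to $R$ with one minimum and one saddle, and let $A$ be its Whitehead double. Thus $A$ runs from $U$ to $K$, and by Lemma~\ref{lem:satellite}(1) its exterior has one 1-handle and one 2-handle. The Whitehead pattern has winding number zero, so $\mu$ is trivial in $\pi_1(X_{\Wh(U)})\cong\Z$. Since a concordance group is normally generated by a meridian, Lemma~\ref{lem:satellite}(2) gives $\pi_1(X_A)\cong\Z$. The same lemma then shows that
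\begin{equation}\label{eq:group}
\pi_1(X_{Q(A)})\cong\pi_1(X_{Q(U)})
\end{equation}
for every link $Q\subset V$. Let $W$ be the $(p,1)$-cable of $A$. It is a $\Z$-concordance and satisfies (1).

\emph{An element of $\pi_1(X_K)$.} From now on, identify $V$ with a tubular neighborhood of $K$, and put the base point on $\partial V$. Changing a crossing in the clasp unknots $K$. Let $c$ be the corresponding crossing circle, which bounds a disk meeting $K$ twice with opposite signs. The group $\pi_1(X_K)/\langle\!\langle c\rangle\!\rangle$ is obtained from $\pi_1(X_{K\cup c})$ by killing both the meridian and the longitude of $c$. It is therefore a quotient of the group of the knot obtained by twisting along $c$, which is the unknot. Up to conjugation and inversion, $c=\mu h\mu^{-1}h^{-1}$ for some $h\in\pi_1(X_K)$. Multiplying $h$ by a power of $\mu$, we may assume that $h$ lies in the commutator subgroup. To summarize,
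\begin{equation}\label{eq:h}
h\in[\pi_1(X_K),\pi_1(X_K)]\qquad\text{and}\qquad \pi_1(X_K)/\langle\!\langle[\mu,h]\rangle\!\rangle=\langle\mu\rangle .
\end{equation}

\emph{A link and two bands.} Let $\beta$ be the $p$-strand braid $\sigma_1\cdots\sigma_{p-2}$ or $\sigma_{p-2}\cdots\sigma_1$, whichever has a single strand passing under at every crossing. (For $p=2$ it is the trivial braid.) Let $Q\subset V$ be its closure and set $L=Q(K)$. The link $L$ has two components, and $Q(U)$ is a two-component unlink.

The group $\pi_1(V\sm Q)$ is generated by $\lambda$ and the Wirtinger meridians $x_1,\dots,x_p$ of the strands at the top of the braid, and $\mu$ is the product of the $x_i$. A Wirtinger meridian does not change along a strand that only passes over. The $p-2$ such strands that take part in crossings each shift by one position, and the last strand has no crossings. Therefore
\begin{equation}\label{eq:braid}
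x_1,\dots,x_{p-1}\text{ are conjugates of }x_{p-1}\text{ by powers of }\lambda,\qquad\text{and}\qquad[\lambda,x_p]=1 .
\end{equation}

Let $b_0$ be the half-twisted band between the last two strands that turns $\beta$ into $\sigma_{p-1}\beta$. This braid is conjugate to $\sigma_1\cdots\sigma_{p-1}$, so $b_0$ turns $L$ into $J$. Its 2-handle imposes the relation
\begin{equation}\label{eq:b0}
x_{p-1}=x_p .
\end{equation}
Next, $x_{p-1}$ and $hx_ph^{-1}$ are based meridians of different components of $L$. Join the paths that connect them to the base point, perturb the result to an embedded arc, and thicken it to a band $b_1$. Its 2-handle imposes the relation
\begin{equation}\label{eq:b1}
x_{p-1}=hx_ph^{-1}.
\end{equation}
Let $J'$ be the knot obtained from $L$ by surgery along $b_1$.

\emph{The cobordism $C$.} Set $C=\overline{b_0}\cup b_1$. This is a genus one cobordism from $J$ to $J'$ with two saddles and no other critical points. Its group is the quotient of $\pi_1(X_L)$ by \eqref{eq:b0} and \eqref{eq:b1}. By \eqref{eq:braid} and \eqref{eq:b0}, all the $x_i$ equal one element $x$ of this quotient, and so $\mu=x^p$. By \eqref{eq:b1}, $h$ commutes with $x$, and hence with $\mu$. By \eqref{eq:h}, the image of $\pi_1(X_K)$ is then generated by $\mu$. Since $\pi_1(X_L)$ is generated by $\pi_1(X_K)$ and the $x_i$, the group $\pi_1(X_C)$ is generated by $x$. This proves (2).

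\emph{The concordances $Y_0$ and $Y_1$.} Let $N$ be the cobordism from $U$ to $L$ given by a birth from $U$ to the unlink $Q(U)$, followed by $Q(A)$. It is the disjoint union of an annulus and a disk. Set $Y_i=N\cup b_i$ for $i=0,1$. These are concordances, and they are strongly homotopy-ribbon by Lemma~\ref{lem:satellite}(1).

By \eqref{eq:group}, we have $\pi_1(X_N)\cong\pi_1(V\sm Q)/\langle\!\langle\lambda\rangle\!\rangle$, which is generated by $x_{p-1}$ and $x_p$ because of \eqref{eq:braid}. The map $\pi_1(X_K)\to\pi_1(X_N)$ factors through $\pi_1(X_A)\cong\Z$, so it kills $h$. Hence in $\pi_1(X_N)$ each of the relations \eqref{eq:b0} and \eqref{eq:b1} identifies the two generators. So $Y_0$ and $Y_1$ are $\Z$-concordances.

Finally, $Y_0\cup C=N\cup b_0\cup\overline{b_0}\cup b_1$. The piece $b_0\cup\overline{b_0}$ is the product $L\times I$ with a tube attached along the core of $b_0$. Removing this tube leaves $N\cup b_1=Y_1$, which proves (3).
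\end{proof}

\section{The local maxima of cobordisms}\label{sec:maxima}

Let $\F=\Z/2\Z$. The minus version of knot Floer homology \cite{OS,Rasmussen} is a finitely generated $\F[v]$-module $\HFKm(K)$. We follow the conventions of \cite{JMZ}.

\begin{definition}[{\cite[Definition 1.1]{JMZ}}]\label{def:ord}
The \emph{torsion order} $\Ord(K)$ is the least $k\ge0$ such that $v^k$ annihilates the torsion submodule of $\HFKm(K)$.
\end{definition}

The torsion order vanishes for the unknot, and is unchanged by mirroring or reversing a knot. We need two further results. The first was proved for knots of fusion number one in \cite{HKP}, and in general by Hom, Lidman, and Park.

\begin{theorem}[{\cite[Proposition 1.3]{HLP}}]\label{thm:cable}
If $K$ is a nontrivial knot, then $\Ord(K_{p,1})\ge p$.
\end{theorem}

For the second, let $S$ be a cobordism from $K_0$ to $K_1$, and choose an embedded arc on $S$ from $K_0$ to $K_1$. Decorate $S$ so that the type-$\mathbf{w}$ region is a regular neighborhood of this arc. Zemke's link Floer TQFT \cite{Zemke} then gives an $\F[v]$-linear map $F_S\colon\HFKm(K_0)\to\HFKm(K_1)$. We give $\overline S$ the mirrored decoration.

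\begin{theorem}[{\cite[Proposition 4.1]{JMZ}}]\label{thm:double}
If $S$ has $m$ local minima, $b$ saddles, and $M$ local maxima, then for any such decoration,
\[
v^M\cdot F_{\overline S}\circ F_S=v^{b-m}\cdot\mathrm{id}_{\HFKm(K_0)} .
\]
\end{theorem}

\begin{proof}[Proof of Proposition~\ref{prop:sphere}]
The 3-sphere cuts $S^3\times I$ into two pieces. Each has the homology of $S^3\times I$, and so has a unique $\mathrm{Spin}^c$ structure. Since $S$ is connected and meets the 3-sphere in one circle, it is cut into two connected surfaces. We can therefore decorate $S$ using an arc that crosses $K$ exactly once. By the composition law \cite[Theorem B]{Zemke}, the map $F_S$ factors through $\HFKm(K)$.

Let $x\in\HFKm(K_0)$ be a torsion element, and set $k=\max\{M,\Ord(K)\}$. The image of $x$ in $\HFKm(K)$ is torsion, so $v^kF_S(x)=0$. Since $\chi(S)=-2g$, we have $b-m=M+2g$. Theorem~\ref{thm:double} now gives
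\[
v^{k+2g}x=v^{k-M}\cdot v^{b-m}x=v^k\,F_{\overline S}(F_S(x))=0 .\qedhere
\]
\end{proof}

Taking the 3-sphere parallel to $S^3\times\{1\}$ recovers \cite[Corollary 1.4]{JMZ}: if there is a ribbon cobordism of genus $g$ from $K_0$ to $K_1$, then
\begin{equation}\label{eq:ribbon}
\Ord(K_0)\le\Ord(K_1)+2g .
\end{equation}
We can now prove the two theorems.

\begin{proof}[Proof of Theorem~\ref{thm:genus}]
Theorem~\ref{thm:cable} and \eqref{eq:ribbon} give $2g_r(K_{p,1},U)\ge p$. Proposition~\ref{prop:upper} gives $g_{sh}(K_{p,1},U)\le1$. A strongly homotopy-ribbon concordance from $K_0$ to $K_1$ forces the Seifert genus of $K_0$ to be at most that of $K_1$ \cite[Corollary 1.4]{MZ}. Since $K_{p,1}$ is nontrivial, we conclude that $g_{sh}(K_{p,1},U)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exotic}]
Set $p=n+2g+2$, and take $J$, $J'$, $W$, $Y_0$, and $Y_1$ from Proposition~\ref{prop:construction}. Let $C_1$ be the genus one cobordism provided by that proposition, and set
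\[
C_1'=\overline W\cup Y_0\cup C_1 .
\]
By Lemma~\ref{lem:circle} applied to $Y_1$, the knot $J'$ has Alexander polynomial one. Hence $C_1'$ is topologically ambiently isotopic to $C_1$ rel boundary, by Proposition~\ref{prop:detour}.

By Proposition~\ref{prop:construction}(3), the cobordism $C_1'$ is a stabilization of $\overline W\cup Y_1$. This concordance has group $\Z$ by van Kampen's theorem. Its exterior is built from the 2-handle and the 3-handle of $X_{\overline W}$, together with the 1-handles and 2-handles of $X_{Y_1}$. By Lemma~\ref{lem:tube}, $C_1'$ is strongly homotopy-ribbon.

Let $T$ be the product $J'\times I$ with $g-1$ small tubes attached, so that its only critical points are $2g-2$ saddles. Set $C=C_1\cup T$ and $C'=C_1'\cup T$. These cobordisms have genus $g$ and satisfy (1) and (2).

It remains to prove (3). Theorem~\ref{thm:cable} gives $\Ord(J)\ge p$. Applying \eqref{eq:ribbon} to $C_1$ gives $\Ord(J')\ge p-2$. Let $S$ be the image of $C'$ under a diffeomorphism of $S^3\times I$, and suppose that its height function is Morse with $M$ local maxima. Both ends of $S$ have torsion order at least $p-2$. The level sphere between $\overline W$ and $Y_0$ meets $C'$ in an unknot, so its image is a separating 3-sphere that meets $S$ in an unknot. By Proposition~\ref{prop:sphere},
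\[
p-2\le M+2g ,
\]
that is, $M\ge n$. The same argument for $\overline S$ shows that $S$ has at least $n$ local minima.
\end{proof}

\end{document}
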